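# Lifespan and maximal domain of bi-infinite KdV- and Toda-type discrete integrable systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the discrete and ultra-discrete KdV and Toda equations on $\mathbb Z$ with arbitrary initial data. Croydon, Sasada and Tsujimoto proved that each equation has a unique all-time solution when the path encoding of the data is asymptotically linear with positive slope. We replace this sufficient condition by necessary and sufficient ones. For every $t$, we show that $t$ time steps can be taken if and only if one explicit functional of the path encoding is finite. We deduce exactly when a global solution exists and when it is unique. We also determine the largest set on which the associated Pitman-type transformation is reversible for all time. For instance, the discrete KdV equation has an all-time solution if and only if its two-step averaged path encoding is asymptotic, at both ends, to a non-decreasing function that diverges faster than logarithmically.

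## 1. Introduction

The Korteweg–de Vries (KdV) equation and the Toda lattice both have integrable time discretizations [H1, H2]. Both also have piecewise linear, or ultra-discrete, versions, which contain the box-ball system (BBS) of [TS]. In these four models, a time step is performed by an auxiliary *carrier* that crosses the lattice from left to right. On $\mathbb Z$ the carrier has to arrive from $-\infty$, so neither existence nor uniqueness of solutions is automatic.

For the BBS, Croydon, Kato, Sasada and Tsujimoto [CKST] encoded configurations by paths and identified the dynamics with Pitman's transformation $S\mapsto 2M-S$ [P]. They found all configurations on which this map is defined and reversible for all time. Kondo [Kon] studied the multicolour BBS in a similar way.

Croydon, Sasada and Tsujimoto [CST] then introduced path encodings and Pitman-type transformations for all four models. In the discrete cases these are relatives of the exponential transformation of [MY]. They proved existence and uniqueness of all-time solutions when $S_n/n$ has positive limits as $n\to\pm\infty$. They also identified when a single step is possible, and noted that a second step may fail. The determination of the full domain was left open. For the continuous-time Toda lattice, by comparison, Zhang [Z] has recently characterized the data with a global solution in terms of spectral measures.

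In this article we settle the problem for all four discrete-time models, in terms of the path encoding alone.

- Theorem 2.1 gives the exact number of time steps that can be taken from any configuration.
- Theorem 2.2 decides whether there is no global solution, exactly one, or a continuum.
- Theorem 2.4 identifies the largest set on which the dynamics are reversible for all time. It extends [CKST, Theorem 1.1(b)] from the BBS to the four models.

The criteria involve two functionals $A$ and $B$ of the path. Heuristically, a time step acts near $-\infty$ as $(A,B)\mapsto(A^2B,1/A)$, and so sends $A^{t}B^{t-1}$ to $A^{t+1}B^{t}$. This is false pointwise for irregular paths. Our main estimate, Proposition 4.2, shows that a summed version holds with no loss.

The path encodings and the description of carriers in Section 3.1 come from [CST]. So does the observation that a non-minimal carrier can obstruct the following step. The product $A_nB_n$ is familiar from the Kac–Krein criterion for strings [KK] and from weighted Hardy inequalities [M], where dyadic decompositions like ours are standard. Integral criteria of a related kind, for spectral functions of strings, appear in [Ka, Kot]. The proofs of the main results use none of this theory and are self-contained.

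Section 2 states the results. Section 3 puts the four models in a common form, and Section 4 contains the estimates. The main results are proved in Section 5. Section 6 treats examples, continuous dependence and random data.

## 2. Initial value problems for KdV- and Toda-type systems

### 2.1. Equations and path encodings

Fix $L\in\mathbb R$ and $\delta>0$. The variables are real in the ultra-discrete equations and strictly positive in the discrete ones.

$$\eta_n^{t+1}=\min\{L-\eta_n^t,U_{n-1}^t\},\qquad U_n^t=\eta_n^t+U_{n-1}^t-\eta_n^{t+1}.\tag{udKdV}$$

$$\omega_n^{t+1}=\big(\delta\omega_n^t+1/U_{n-1}^t\big)^{-1},\qquad U_n^t=U_{n-1}^t\omega_n^t/\omega_n^{t+1}.\tag{dKdV}$$

$$Q_n^{t+1}=\min\{U_n^t,E_n^t\},\quad E_n^{t+1}=Q_{n+1}^t+E_n^t-Q_n^{t+1},\quad U_{n+1}^t=U_n^t+Q_{n+1}^t-Q_n^{t+1}.\tag{udToda}$$

$$I_n^{t+1}=J_n^t+U_n^t,\qquad J_n^{t+1}=I_{n+1}^tJ_n^t/I_n^{t+1},\qquad U_{n+1}^t=I_{n+1}^tU_n^t/I_n^{t+1}.\tag{dToda}$$

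We write $x$ for a configuration, that is, for $\eta$, $\omega$, $(Q,E)$ or $(I,J)$. Its *path encoding* $S:\mathbb Z\to\mathbb R$ has $S_0=0$ and the following increments.

| Model | Increments |
|---|---|
| udKdV | $S_n-S_{n-1}=L-2\eta_n$ |
| dKdV | $S_n-S_{n-1}=-\log\delta-2\log\omega_n$ |
| udToda | $S_{2n-1}-S_{2n-2}=-Q_n$, $\quad S_{2n}-S_{2n-1}=E_n$ |
| dToda | $S_{2n-1}-S_{2n-2}=\log I_n$, $\quad S_{2n}-S_{2n-1}=-\log J_n$ |

Put $\bar S_n=(S_{n-1}+S_n)/2$, and define *weights* by

$$(a_n,b_n)=\begin{cases}(e^{\bar S_n},\,e^{-\bar S_n})&\text{for KdV},\\ (e^{S_n}\mathbf 1_{\{n\text{ even}\}},\ e^{-S_n}\mathbf 1_{\{n\text{ odd}\}})&\text{for Toda}.\end{cases}$$

Throughout, **$\oplus$ denotes a sum for the discrete models and a supremum for the ultra-discrete models**. Set

$$A_n=\bigoplus_{m\le n}a_m\quad(n\in\mathbb Z),\qquad B_n=\bigoplus_{n\le m\le0}b_m\quad(n\le 0).$$

When $A_0<\infty$, the Pitman-type transformation $T$ of [CST] replaces $S$ by $2M-S$. For KdV, $M_n=\log A_n$. For Toda, $M_n=\frac12\log(A_{n-1}A_n)$, and the result is then shifted one site to the left. We write $\check T$ for the mirror image of $T$, which is a backward step (see Section 3.2).

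### 2.2. Lifespan

The *lifespan* $\ell(x)$ is the supremum of those $t\ge0$ for which there are configurations $x^0=x,x^1,\dots,x^t$ and carriers $U^0,\dots,U^{t-1}$ satisfying the equation. No boundary condition is imposed. For $t\ge1$, define

$$K_t=\bigoplus_{n\le0}a_n\,(A_nB_n)^{t-1}.$$

Here $K_1=A_0$, and we set $K_t=\infty$ if $A_0=\infty$.

**Theorem 2.1.** *For each of the four equations, every configuration $x$ and every $t\ge1$,*

$$\ell(x)\ge t\iff K_t<\infty\iff T^tx\text{ is defined}.$$

For the ultra-discrete models, $K_t=\sup_{m\le n\le0}a_m^tb_n^{t-1}$. Thus (udKdV) admits $t$ steps exactly when

$$\sup_{m\le n\le0}\big(t\bar S_m-(t-1)\bar S_n\big)<\infty .$$

The condition for (udToda) is the same, with $S$ in place of $\bar S$, $m$ even and $n$ odd.

### 2.3. Global solutions

Borrowing Feller's term, we call $x$ *regular at $-\infty$* if $\bigoplus_{n\le0}a_n$ and $\bigoplus_{n\le0}b_n$ are both finite. We write $A\to0$ to mean that $A_0<\infty$ and $A_n\to0$ as $n\to-\infty$. In that case, we set

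$$\gamma=\limsup_{n\to-\infty}\frac{\log B_n}{\log(1/A_n)}\in[0,\infty].$$

Every condition at $-\infty$ has a counterpart at $+\infty$, obtained by applying it to the reflected weights $(b_{-n},a_{-n})_{n\in\mathbb Z}$.

**Theorem 2.2.** *For each of the four equations and every configuration $x$, the forward problem ($t\ge0$, $x^0=x$) falls into exactly one of the following cases.*

*(a) If $x$ is regular at $-\infty$, there is a continuum of solutions $(x^t,U^t)_{t\ge0}$.*

*(b) If $x$ is not regular at $-\infty$, $A\to0$ and $\gamma\le1$, there is exactly one solution. It satisfies $x^t=T^tx$.*

*(c) Otherwise, $\ell(x)<\infty$ and there is no solution.*

*The backward problem is classified by the same conditions at $+\infty$. Hence an all-time solution exists if and only if each end satisfies (a) or (b). It is unique if and only if both ends satisfy (b).*

The data of [CST] satisfy (b), with $\gamma=1$, at both ends. For the KdV-type equations, the criterion takes a particularly simple form.

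**Corollary 2.3.** *(a) Equation (dKdV) has at most one forward solution. It has one if and only if $\bar S_{-k}\sim-f(k)$ as $k\to\infty$, for some non-decreasing $f$ with $f(k)/\log k\to\infty$.*

*(b) Equation (udKdV) has a unique forward solution if and only if $\bar S_{-k}\sim-f(k)$ for some non-decreasing $f$ with $f(k)\to\infty$. It has a continuum of forward solutions if $(\bar S_n)_{n\le0}$ is bounded. In all other cases it has none.*

*The backward statements are the same, with $\bar S_k$ in place of $-\bar S_{-k}$.*

### 2.4. The invariant set

Let $\mathcal C^{inv}$ be the largest set of configurations on which $T$ and $\check T$ are defined, which they both map into itself, and on which they are mutually inverse. Put

$$D=\sup_{m\le n}a_mb_n,\qquad a_\pm=\limsup_{n\to\pm\infty}a_n,\qquad b_\pm=\limsup_{n\to\pm\infty}b_n,$$

where the supremum is over all integers $m\le n$. We call the end $-\infty$

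- *subcritical* if $A\to0$ and $\gamma=1$;
- *critical* if the model is ultra-discrete, $a_-$ and $b_-$ are finite, and $a_-b_-=D$.

The end $+\infty$ is treated by reflection, which leaves $D$ unchanged.

**Theorem 2.4.** *For each of the four equations, $x\in\mathcal C^{inv}$ if and only if each of its two ends is subcritical or critical.*

For KdV we have $A_nB_n\ge1$, so $\gamma\ge1$. In particular, for (dKdV), $\mathcal C^{inv}$ is precisely the set of data with an all-time solution. For Toda, $\gamma<1$ can occur. Such data can be evolved forwards forever, but do not belong to $\mathcal C^{inv}$.

## 3. Potentials and their symmetries

### 3.1. Carriers as potentials

We now drop the normalization $S_0=0$. In the Toda case we also allow the two parities to be exchanged in the definition of the weights, and regard this choice as part of the path. In all cases $a_nb_n=\varepsilon$, where $\varepsilon=1$ for KdV and $\varepsilon=0$ for Toda.

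A *potential* for $S$ is a sequence $P\in(0,\infty)^{\mathbb Z}$ with

$$P_n=P_{n-1}\oplus a_n,\qquad n\in\mathbb Z.$$

The *step* associated with $P$ produces the path

$$S'_n=2\log P_n-S_n\quad\text{(KdV)},\qquad S'_n=\log(P_{n-1}P_n)-S_n\quad\text{(Toda)}.\tag{3.1}$$

In the Toda case, $S'$ is given the opposite parity to $S$. In both cases, the weights of $S'$ are

$$a'_n=b_nP_{n-1}P_n,\qquad b'_n=\frac{a_n}{P_{n-1}P_n}.\tag{3.2}$$

**Lemma 3.1** (cf. [CST, Sections 4.5 and 5]). *Carriers for one time step from $x$ are in bijection with potentials for $S$. Up to an additive constant, the updated configuration is encoded by $S'$ for KdV, and by the left shift of $S'$ for Toda.*

*Proof.* For (udKdV), put $\omega=e^\eta$, $V=e^U$ and $\delta=e^{-L}$. For (udToda), put $(I,J,V)=(e^{-Q},e^{-E},e^{-U})$. For the discrete equations, put $V=U$.

One step of either KdV equation is equivalent to

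$$V_n=\omega_n\oplus\delta\omega_n^2V_{n-1},\qquad \omega'_n=\omega_nV_{n-1}/V_n.$$

Since $\delta\omega_n^2=e^{S_{n-1}-S_n}$, the first relation says that $P_n=\sqrt\delta\,V_ne^{S_n}$ is a potential. The second says that $S'_n-S'_{n-1}=-\log\delta-2\log\omega'_n$.

One step of either Toda equation is equivalent to

$$\frac1{V_{n+1}}=\frac{1\oplus J_n/V_n}{I_{n+1}},\qquad I'_n=J_n\oplus V_n,\qquad J'_n=\frac{I_{n+1}J_n}{I'_n}.$$

Put $P_{2n-2}=P_{2n-1}=e^{S_{2n-1}}/V_n$, so that $J_n/V_n=P_{2n-1}/a_{2n}$. The first relation becomes $P_{2n}=a_{2n}\oplus P_{2n-1}$, which says that $P$ is a potential. The other two become

$$I'_n=J_nP_{2n}/P_{2n-1},\qquad J'_n=I_{n+1}P_{2n-1}/P_{2n}.$$

Equivalently, $S'_{2n}-S'_{2n-1}=\log I'_n$ and $S'_{2n+1}-S'_{2n}=-\log J'_n$. ∎

Steps commute with shifts and with adding a constant to $S$. These operations also preserve regularity, subcriticality and criticality. We may therefore work with paths and omit the Toda shift.

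Iterating the recursion gives $P_n=P_k\oplus a_{k+1}\oplus\dots\oplus a_n$. Letting $k\to-\infty$, we obtain

$$P_n=c\oplus A_n,\qquad c=\inf_kP_k.\tag{3.3}$$

Conversely, if $A_0<\infty$, then $c\oplus A$ is a potential for every $c\ge0$. So a potential exists if and only if $A_0<\infty$. The smallest one is $A$, and its step is $T$.

**Lemma 3.2.** *Let $P$ be a potential with $\inf P>0$. If $S$ is regular at $-\infty$, then so is $S'$. If $S$ is not regular at $-\infty$, then $S'$ has no potential.*

*Proof.* On $n\le0$, $P$ is bounded above and away from zero. By (3.2), $a'_n$ is comparable to $b_n$ there, and $b'_n$ is comparable to $a_n$. Since $A_0<\infty$, both claims follow. ∎

### 3.2. Reversal

Dividing the recursion for $P$ by $P_{n-1}P_n$ gives

$$\frac1{P_{n-1}}=\frac1{P_n}\oplus b'_n.\tag{3.4}$$

Let $(RS)_n=-S_{-n-1}$ for KdV. For Toda, let $(RS)_n=-S_{-n}$, with the opposite parity. The weights of $RS$ are $(b_{-n},a_{-n})$.

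By (3.4), $(1/P_{-n-1})_n$ is a potential for $RS'$, and by (3.1) its step produces $RS$. Thus $R$ exchanges forward and backward steps. We define $\check T=RTR$. Write $A_\infty=\lim_{n\to\infty}A_n$.

**Lemma 3.3.** *Suppose $A_0<\infty$. Then $\check TTS$ is defined, and $\check TTS-S$ is constant if and only if*

$$\bigoplus_{m>n}a_m\ \text{ does not depend on }n.\tag{3.5}$$

*In that case $\check TTS=S$, and the weights of $TS$ satisfy $\bigoplus_{m>n}b'_m=1/A_n$ for all $n$.*

*Proof.* Put $C_n=\bigoplus_{m>n}b'_m$. By (3.4), $1/A_n=C_n\oplus1/A_\infty$. So $C$ is finite, and $\check TTS$ is defined. With $r_n=A_nC_n$, formula (3.1) gives

$$(\check TTS-S)_n=-2\log r_n\quad\text{(KdV)},\qquad(\check TTS-S)_n=-\log(r_{n-1}r_n)\quad\text{(Toda)}.$$

If $A_\infty=\infty$, then $r\equiv1$ and (3.5) holds. If $A_\infty<\infty$, we claim that

$$r_n=\frac1{A_\infty}\bigoplus_{m>n}a_m.$$

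For sums, this follows from $C_n=1/A_n-1/A_\infty$. For suprema, both sides equal $1$ when $A_n<A_\infty$. When $A_n=A_\infty$, the claim follows from $b'_m=a_m/A_\infty^2$ for $m>n$.

Hence $r$ is monotone, and tends to $1$ at $-\infty$. So $\check TTS-S$ is constant if and only if $r\equiv1$, which is equivalent to (3.5). ∎

## 4. Estimates for the Pitman-type transformation

In this section $A_0<\infty$, and primes denote quantities belonging to $TS$.

We use two elementary inequalities. First, let $s\ge1$, let $y_i\ge0$, and suppose that $Y_i=\bigoplus_{m\le i}y_m$ is finite. Then

$$\bigoplus_{i\le k}y_iY_i^{s-1}\ge Y_k^s/s.\tag{4.1}$$

For sums this follows from $Y_i^s-Y_{i-1}^s\le sy_iY_i^{s-1}$, and for suprema from $Y_i\ge y_i$. Since $B_m\ge B_n$ for $m\le n$, it implies

$$A_n^tB_n^{t-1}\le tK_t,\qquad n\le0.\tag{4.2}$$

Second, for a non-negative sequence $f=(f_j)_{j\ge0}$, write $\|f\|=(\bigoplus_jf_j^s)^{1/s}$. This is the $\ell^s$ norm or the $\ell^\infty$ norm, according to the model. In either case, Young's inequality gives

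$$\Big\|\Big(\sum_i\rho^{|i-j|}f_i\Big)_j\Big\|\le\frac2{1-\rho}\|f\|,\qquad0<\rho<1.\tag{4.3}$$

### 4.1. Dyadic blocks

For the rest of the section we assume that $A\to0$. Adding a constant $c$ to $S$ multiplies $A_0$, $K_t$ and $K'_t$ by $e^c$, so in the proofs we may take $A_0=1$. For $j\ge0$, let

$$\Gamma_j=\{n\le0:2^{-j-1}<A_n\le2^{-j}\},\qquad\Delta_j=\{n\le0:n-1\in\Gamma_j\}.$$

Each family partitions $\{n\le0\}$ into finite intervals, some of which may be empty. Put

$$\beta_j=\bigoplus_{n\in\Delta_j}b_n,\qquad\alpha_j=\bigoplus_{n\in\Delta_j}a'_n.$$

**Lemma 4.1.** *For every $j\ge0$, the following hold.*

*(a) For $n\in\Gamma_j$, $\ B_n\le\sum_{i\le j+1}\beta_i+\varepsilon2^{j+2}$.*

*(b) If $\Delta_j\ne\emptyset$, then $\beta_j\le B_m$ for all $m\le\min\Gamma_j$.*

*(c) $4^{-j-1}\beta_j\le\alpha_j\le4^{-j}\beta_j+\varepsilon2^{-j}$.*

*(d) For $n\in\Delta_j$, $\ 2^j-1\le B'_n\le2^{j+1}$.*

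*Proof.* (a) Every $m\in(n,0]$ has $A_{m-1}>2^{-j-1}$, and so lies in some $\Delta_i$ with $i\le j$. Consider $n$ itself. If $A_{n-1}>2^{-j-2}$, then $n\in\Delta_j\cup\Delta_{j+1}$. Otherwise $a_n\ge A_n-A_{n-1}>2^{-j-2}$, so $b_n=\varepsilon/a_n\le\varepsilon2^{j+2}$.

(b) The block $\Delta_j$ lies to the right of $\min\Gamma_j$.

(c) For $n\in\Delta_j$ we have $a'_n=b_nA_{n-1}A_n\ge4^{-j-1}b_n$. Unless $n=\max\Delta_j$, we also have $A_n\le2^{-j}$, so $a'_n\le4^{-j}b_n$. For $n=\max\Delta_j$,

$$a'_n\le b_nA_{n-1}(A_{n-1}+a_n)\le4^{-j}b_n+\varepsilon2^{-j}.$$

(d) Iterating (3.4) gives $1/A_{n-1}=1\oplus B'_n$. ∎

### 4.2. The main estimate

**Proposition 4.2.** *Suppose $A\to0$. Then $TS$ is not regular at $-\infty$. For every integer $s\ge1$,*

$$K'_s<\infty\iff K_{s+1}<\infty.$$

*Moreover, $K'_s\le c_s(K_{s+1}+A_0)$, where $c_s$ depends only on $s$.*

*Proof.* By Lemma 4.1(d), $B'_n\to\infty$, so $TS$ is not regular. Define

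$$f_j=2^{-j(s+1)/s}\beta_j,\qquad g_j=2^{j(s-1)/s}\alpha_j.$$

Lemma 4.1(c) gives

$$f_j/4\le g_j\le f_j+2^{-j/s}.\tag{4.4}$$

We compare $K_{s+1}$ with $\|f\|^s$, and $K'_s$ with $\|g\|^s$. Constants implied by $\lesssim$ depend only on $s$.

*Step 1: $K_{s+1}\lesssim\|f\|^s+1$.* We have $\bigoplus_{n\in\Gamma_j}a_n\le2^{-j}$. Hence, by Lemma 4.1(a),

$$K_{s+1}\le\bigoplus_j2^{-j(s+1)}\Big(\sum_{i\le j+1}\beta_i+2^{j+2}\Big)^s\le\bigoplus_j\Big(8\sum_i2^{-|i-j|}f_i+4\cdot2^{-j/s}\Big)^s.$$

Now apply (4.3).

*Step 2: $\|f\|^s\lesssim K_{s+1}$.* Suppose $\Delta_j\neq\emptyset$. Let $v=\min\Gamma_j$, and let $u$ be the largest integer with $A_u\le2^{-j-2}$. The sites $m\in(u,v]$ lie in $\Gamma_j\cup\Gamma_{j+1}$. They satisfy $A_m>2^{-j-2}$ and, by Lemma 4.1(b), $B_m\ge\beta_j$. Also,

$$\bigoplus_{u<m\le v}a_m\ge A_v-A_u>2^{-j-2}.$$

Therefore

$$\bigoplus_{m\in\Gamma_j\cup\Gamma_{j+1}}a_m(A_mB_m)^s\ge2^{-(j+2)(s+1)}\beta_j^s=4^{-(s+1)}f_j^s.$$

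Each block $\Gamma_i$ is used for at most two values of $j$, so the claim follows.

*Step 3: $K'_s\lesssim\|g\|^s$.* For $s=1$, we have $K'_1=\bigoplus_j\alpha_j=\|g\|$. Let $s\ge2$. For $n\in\Delta_j$, we have $A'_n\le\sum_{i\ge j}\alpha_i$ and $B'_n\le2^{j+1}$. Thus

$$K'_s\le\bigoplus_j2^{(j+1)(s-1)}\Big(\sum_{i\ge j}\alpha_i\Big)^s=2^{s-1}\bigoplus_j\Big(\sum_{i\ge j}2^{-(i-j)(s-1)/s}g_i\Big)^s,$$

and (4.3) applies again.

*Step 4: $K'_s<\infty$ implies $\|g\|<\infty$.* For $j\ge1$ and $n\in\Delta_j$, we have $B'_n\ge2^{j-1}$. Applying (4.1) within $\Delta_j$ gives

$$\bigoplus_{n\in\Delta_j}a'_n(A'_nB'_n)^{s-1}\ge2^{(j-1)(s-1)}\alpha_j^s/s=2^{1-s}g_j^s/s.$$

The remaining term $g_0$ is finite because $\Delta_0$ is finite.

Steps 1–4 and (4.4) give the equivalence. Steps 2 and 3 and (4.4) give the inequality. ∎

### 4.3. Growth exponents

We say that $S$ *has exponent* $p\ge0$ if $\sup_{n\le0}A_n^pB_n<\infty$. When $A\to0$, the path has every exponent $p>\gamma$ and no exponent $p<\gamma$. In this subsection, implied constants may depend on the path.

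**Lemma 4.3.** *Suppose $A\to0$ and $t\ge2$. If $\gamma<t/(t-1)$, then $K_t<\infty$. If $\gamma>t/(t-1)$, then $K_t=\infty$.*

*Proof.* The second claim follows from (4.2). For the first, choose an exponent $p<t/(t-1)$. Decomposing over the blocks $\Gamma_j$, we obtain

$$K_t\lesssim\bigoplus_j2^{-j}\,2^{j(p-1)(t-1)}<\infty.\qquad∎$$

**Lemma 4.4.** *Consider a Toda-type model, and suppose $A\to0$.*

*(a) If $S$ has exponent $p<2$, then $TS$ has exponent $1/(2-p)$.*

*(b) Suppose $TS$ has exponent $q>0$. If $q>1/2$, then $S$ has exponent $2-1/q$. If $q<1/2$, then $\bigoplus_{n\le0}b_n<\infty$.*

*Proof.* We use Lemma 4.1 with $\varepsilon=0$.

(a) We have $\beta_j\lesssim2^{jp}$, and so $\alpha_j\lesssim2^{-j(2-p)}$. For $n\in\Delta_j$, it follows that $A'_n\lesssim2^{-j(2-p)}$, while $B'_n\le2^{j+1}$.

(b) For $j\ge1$ with $\Delta_j\ne\emptyset$, take $n=\max\Delta_j$. Then $\alpha_j\le A'_n\lesssim(B'_n)^{-1/q}\lesssim2^{-j/q}$. Hence $\beta_j\lesssim2^{j(2-1/q)}$. If $q<1/2$, this is summable. If $q>1/2$, Lemma 4.1(a) gives $B_n\lesssim2^{j(2-1/q)}$ on $\Gamma_j$. ∎

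## 5. Proof of main results

### 5.1. Lifespan and global solutions

*Proof of Theorem 2.1.* If $T^tS$ is defined, then $\ell\ge t$. We show by induction on $t$ that, for all paths,

$$\ell\ge t\ \Longrightarrow\ K_t<\infty\ \Longrightarrow\ T^tS\text{ is defined}.$$

The case $t=1$ follows from (3.3). Assume the statement for $t$, and consider $t+1$. We may suppose $A_0<\infty$, since otherwise $\ell=0$ and $K_{t+1}=\infty$.

Suppose first that $S$ is regular at $-\infty$. Then $K_{t+1}\le A_0(A_0\sup_nB_n)^t<\infty$. If $\inf A>0$, then $TS$ is regular by Lemma 3.2, so $K'_t<\infty$. If $A\to0$, then $K'_t<\infty$ by Proposition 4.2. In both cases, $T^t(TS)$ is defined by the induction hypothesis.

Now suppose that $S$ is not regular at $-\infty$, so that $B_n\to\infty$. If $t+1$ steps are possible, then Lemma 3.2 shows that the first potential has infimum $0$. By (3.3), this potential is $A$, and $A\to0$. Hence $TS$ admits $t$ steps, and $K'_t<\infty$. Proposition 4.2 then gives $K_{t+1}<\infty$.

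Finally, if $K_{t+1}<\infty$, then (4.2) forces $A\to0$. Proposition 4.2 gives $K'_t<\infty$, and so $T^t(TS)$ is defined. ∎

*Proof of Theorem 2.2.* By Theorem 2.1, the following are equivalent: a forward solution exists; $\ell=\infty$; every $K_t$ is finite; and $T^tS$ is defined for all $t$.

Suppose $S$ is regular at $-\infty$. The potentials $c\oplus A$, for $c>A_0$, are distinct. Each has a regular image by Lemma 3.2, and so each extends to a forward solution. This proves (a).

Suppose $S$ is not regular at $-\infty$. By (4.2) and Lemma 4.3, all the $K_t$ are finite if and only if $A\to0$ and $\gamma\le1$. In that case, Lemma 3.2 and (3.3) force every forward solution to use the potential $A$ at its first step. By Proposition 4.2, $TS$ is again not regular, so the argument repeats at every step. This proves (b) and (c).

The backward statement follows from Section 3.2. An all-time solution is precisely a pair consisting of a forward and a backward solution. ∎

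*Proof of Corollary 2.3.* Since $a_nb_n=1$, regularity is impossible for (dKdV). For (udKdV), it means that $(\bar S_n)_{n\le0}$ is bounded. It remains to interpret the condition that $A\to0$ and $\gamma\le1$.

Assume this condition, and let $f(k)=-\log A_{-k}$. This function is non-decreasing and divergent, and

$$f(k)\le-\bar S_{-k}\le\log B_{-k}\le(1+o(1))f(k).$$

For (dKdV), the Cauchy–Schwarz inequality on $[-2k,-k]$ gives $A_{-k}B_{-2k}\ge k^2$. Hence

$$(1+o(1))f(2k)\ge f(k)+2\log k.$$

Since $f$ is monotone, $h=\liminf f(k)/\log k$ satisfies $h\ge h+2$. So $h=\infty$.

Conversely, let $f$ be as in the statement, and fix $\zeta\in(0,1/2)$. For (dKdV) and large $k$,

$$A_{-k}\le e^{-(1-2\zeta)f(k)}\sum_{l\ge k}e^{-\zeta f(l)}\lesssim e^{-(1-2\zeta)f(k)},\qquad B_{-k}\lesssim k\,e^{(1+\zeta)f(k)}.$$

For (udKdV), the same bounds hold without the sum and without the factor $k$. In both cases, $A\to0$ and $\gamma\le(1+\zeta)/(1-2\zeta)$. Now let $\zeta\downarrow0$. ∎

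### 5.2. The invariant set

*Proof of Theorem 2.4.* Let $\mathcal G$ be the set of paths whose ends are each subcritical or critical. Viewed as sets of paths, both $\mathcal G$ and $\mathcal C^{inv}$ are preserved by $R$. Note that $D>0$, and that $a_\pm b_\pm\le D$ whenever the factors are finite. In the ultra-discrete case, $D=\sup_nA_nb_n$.

*Step 1: $\mathcal G\subseteq\mathcal C^{inv}$.* Let $S\in\mathcal G$, so that $TS$ is defined. By symmetry, it suffices to show that $\check TTS=S$ and $TS\in\mathcal G$.

If $+\infty$ is subcritical, then $A_\infty=\infty$. If it is critical, then $a_+b_+=D\ge A_\infty b_+$, so $a_+=A_\infty$. In both cases (3.5) holds, and $\check TTS=S$. We now check that each end keeps its type.

Suppose $-\infty$ is subcritical. Then $TS$ has infinite lifespan and is not regular at $-\infty$. So $A'\to0$ and $\gamma'\le1$. For KdV, this gives $\gamma'=1$. For Toda, $\gamma'<1$ would imply $\gamma<1$ by Lemma 4.4(b), so again $\gamma'=1$.

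Suppose $+\infty$ is subcritical. By Lemma 3.3, the path $\tilde S=RTS$ has minimal potential $(1/A_{-n-1})_n$, which tends to $0$ at $-\infty$. Moreover, $T\tilde S=RS$ has infinite lifespan, and hence so does $\tilde S$. Lemma 4.3 gives $\gamma(\tilde S)\le1$. For KdV, equality is automatic. For Toda, strict inequality would imply $\gamma(RS)<1$ by Lemma 4.4(a). So $+\infty$ is subcritical for $TS$.

Suppose $\pm\infty$ is critical. Then $A_n\to a_\pm\in(0,\infty)$ as $n\to\pm\infty$. By (3.2),

$$a'_\pm=a_\pm^2b_\pm,\qquad b'_\pm=1/a_\pm.\tag{5.1}$$

Thus $D=a'_\pm b'_\pm\le D'$. On the other hand, $a'_m\le DA_{m-1}$ and $b'_n\le1/A_{n-1}$ for all $m$ and $n$, so $D'\le D$. Hence this end is critical for $TS$.

*Step 2: if $S\in\mathcal C^{inv}$ and $A_\infty<\infty$, then $+\infty$ is critical.* By Lemma 3.3, every $T^tS$ satisfies (3.5). As $A_\infty<\infty$, this forces the model to be ultra-discrete, with $a_+=A_\infty$. Also, $b_+<\infty$ because $\check TS$ is defined.

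Put $\kappa=a_+b_+$. Formula (5.1) holds at $+\infty$. Together with (3.5) for $TS$, it gives $A'_\infty=\kappa A_\infty$ and $a'_+b'_+=\kappa$. By induction,

$$A_\infty(T^tS)=\kappa^tA_\infty,\qquad t\ge0.\tag{5.2}$$

Suppose that $\kappa<d<D$, and choose $n$ with $A_nb_n>d$. Then $A_{n-1}=A_n$. Indeed, otherwise $a_n=A_n$, which would give $d<a_nb_n=\varepsilon\le\kappa$. Consequently, $a'_n=b_nA_n^2>dA_n$.

By Lemma 3.3, $\sup_{m>n}b'_m=1/A_n$. So there is an $n'>n$ with $a'_nb'_{n'}>d$. It follows that

$$A'_{n'}b'_{n'}>d,\qquad A'_{n'}>dA_n.$$

Repeating the argument gives $A_\infty(T^tS)>d^tA_n$ for all $t\ge1$. This contradicts (5.2). Hence $\kappa=D$.

*Step 3: $\mathcal C^{inv}\subseteq\mathcal G$.* Let $S\in\mathcal C^{inv}$. By symmetry, we need only consider $-\infty$. If $\bigoplus_{n\le0}b_n<\infty$, this end is critical by Step 2 applied to $RS$. Otherwise $S$ is not regular at $-\infty$ and has infinite lifespan, so $A\to0$ and $\gamma\le1$. It remains to exclude $\gamma<1$ for Toda.

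Let $S^{(k)}=\check T^kS\in\mathcal C^{inv}$, so that $TS^{(k+1)}=S^{(k)}$. We claim that every $S^{(k)}$ has $A\to0$ and $B_n\to\infty$. Suppose this holds for $S^{(k)}$. By (3.4),

$$1/A_{n-1}(S^{(k+1)})\ge B_n(S^{(k)})\to\infty,$$

so $S^{(k+1)}$ has $A\to0$. Its left end therefore has $a_-=0$, and is not critical. By Step 2, it has $B_n\to\infty$. This proves the claim.

If $\gamma<1$, choose $q_0\in(\gamma,1)$ such that $1/(1-q_0)$ is not an integer. As long as $q_k>1/2$, Lemma 4.4(b) shows that $S^{(k+1)}$ has exponent $q_{k+1}=2-1/q_k$. Since

$$\frac1{1-q_{k+1}}=\frac1{1-q_k}-1,$$

we reach some $q_k\in(0,1/2)$. Lemma 4.4(b) then shows that $B_n(S^{(k+1)})$ is bounded, contradicting the claim. ∎

## 6. Discussion and applications

### 6.1. Finite lifespan and non-uniqueness

Suppose $S_n=-c\log|n|+O(1)$ as $n\to-\infty$, where $c>0$. The ultra-discrete equations then have a unique forward solution. For the discrete equations, $A_0=\infty$ if $c\le1$. If $c>1$, then $A_nB_n$ is of order $n^2$, so $K_t$ is finite exactly when $\sum_{k\ge1} k^{2t-2-c}$ converges. Hence

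$$\ell=\max\{t\in\mathbb Z_+:2t-1<c\}.$$

Unlike (dKdV), equation (dToda) can have many global solutions. If $I_n=4^{1-n}$ and $J_n=2\cdot4^{-n}$ for $n\le0$, then both weight sequences are summable at $-\infty$, and Theorem 2.2(a) applies. Since $U_n^0=I_n^1-J_n^0$, the solutions constructed there have different configurations at time $1$.

This behaviour requires fast growth. Since $I_n^{-1}=a_{2n-2}b_{2n-1}$, the Cauchy–Schwarz inequality rules out regularity whenever $\sum_{n\le0}I_n^{-1/2}=\infty$.

### 6.2. Continuous dependence

**Proposition 6.1.** *Let $x$ and $x^{(k)}$, $k\ge1$, fall in case (b) of Theorem 2.2, and let $t\ge1$. Suppose that $x^{(k)}\to x$ coordinatewise and $\sup_kK_{t+1}(x^{(k)})<\infty$. Then $T^sx^{(k)}\to T^sx$ coordinatewise for all $0\le s\le t$.*

*Proof.* By (4.2), $\limsup_kA^{(k)}_m$ is at most a constant multiple of $B_m^{-t/(t+1)}$, which tends to $0$ as $m\to-\infty$. Since $A^{(k)}_n=A^{(k)}_m\oplus a^{(k)}_{m+1}\oplus\dots\oplus a^{(k)}_n$, we obtain $A^{(k)}_n\to A_n$ for every $n$. Thus $TS^{(k)}\to TS$ pointwise. Proposition 4.2 gives $\sup_kK_t(TS^{(k)})<\infty$, and the result follows by induction. ∎

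### 6.3. Random initial configurations

For stationary data, the density condition of [CST] cannot be weakened.

**Corollary 6.2.** *Suppose $x$ is stationary and ergodic, with integrable path increments. If $\mathbf E[S_2-S_0]\le0$, then almost surely the discrete equations have $\ell=0$, and the ultra-discrete equations have either no forward solution or a continuum of them.*

*Proof.* Let $Y_k=\bar S_{-k}$ for KdV, and $Y_k=S_{-2k}$ for Toda. The increments of $Y$ are stationary, ergodic and integrable, with non-negative mean. If the mean is positive, then $Y_k\to\infty$ by the ergodic theorem. If it is zero, then $\liminf_k|Y_k-Y_0|=0$ by Atkinson's recurrence theorem [A]. In both cases $a_n$ does not tend to $0$ at $-\infty$, and Theorems 2.1 and 2.2 apply. ∎

With a slowly vanishing drift, on the other hand, every finite positive lifespan occurs. Write $\varphi(k)=\sqrt{2k\log\log k}$.

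**Proposition 6.3.** *Let $X$ be a random walk with i.i.d. steps of mean $0$ and variance $1$. Suppose $S_{-k}=X_k-\lambda\varphi(k)$ for $k\ge3$, where $\lambda>1$ and $2\lambda^2\notin\mathbb Z$. Then, for each of the four equations, $\ell=\lfloor2\lambda^2-1\rfloor$ almost surely.*

*Proof.* Strassen's theorem [S] states the following. Almost surely, the functions $r\mapsto X_{\lfloor rl\rfloor}/\varphi(l)$ on $[0,1]$ are relatively compact in the uniform norm. Their limit set $\mathcal K$, as $l\to\infty$, consists of the absolutely continuous $f$ with $f(0)=0$ and $\int_0^1(f')^2\le1$.

In particular, $-S_{-k}$ is eventually comparable to $\varphi(k)$, and the increments of $S$ are $o(\varphi(k))$. So $A\to0$ and, for all four models,

$$\log B_{-k}=\max_{j\le k}(-S_{-j})+o(\varphi(k)),\qquad\log(1/A_{-k})=\min_{l\ge k}(-S_{-l})+o(\varphi(k)).$$

It follows that

$$\gamma=\limsup_{l\to\infty}\frac{\max_{j\le l}(-S_{-j})}{-S_{-l}}=\max_{f\in\mathcal K,\ r\in[0,1]}\frac{\lambda\sqrt r-f(r)}{\lambda-f(1)}.$$

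For real $\tau>1$, the maximum of $\tau f(1)-(\tau-1)f(r)$ over $\mathcal K$ is $\sqrt{r+\tau^2(1-r)}$, by the Cauchy–Schwarz inequality. Hence $\gamma\le\tau/(\tau-1)$ if and only if

$$\lambda\ge\max_{0\le r\le1}\frac{\sqrt{r+\tau^2(1-r)}}{\tau-(\tau-1)\sqrt r}=\sqrt{\frac{\tau+1}2},$$

where the maximum is attained at $\sqrt r=\tau/(\tau+1)$. Thus $\gamma/(\gamma-1)=2\lambda^2-1$. Lemma 4.3 and Theorem 2.1 complete the proof. ∎
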